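\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xj}{\mathbf{X}_j}
\newcommand{\Xs}{\mathbb{X}^{\mathrm{single}}}
\newcommand{\us}{\mathbf{u}^{\mathrm{single}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\bw}{\mathbf{w}}
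\newcommand{\Ctr}{C_{\mathrm{tr}}}

\title{Skeleton Integral Equations with Varying Coefficients:\\
Well-Posedness from One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Florian, Hiptmair and Sauter proved that the single-trace skeleton equation for an
acoustic transmission problem with $L^\infty$ coefficients, absorption and mixed boundary
conditions is coercive, continuous and well posed, with bounds that are explicit in the
wave number $s$. We give a short proof of their theorem. The frequency-scaled Cauchy data
of a wave are the plain traces of a solution of a first-order system. For this system, one
application of the Riesz representation theorem yields the layer potentials with all their
jump relations. Green's formula then gives one inequality for the Calder\'on operator that
contains both its coercivity and its continuity. The same inequality improves the stability
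bound from $|s|^{9/2}/(\Re s)^2$ to $|s|^{5/2}/\Re s$.
\end{abstract}

\section{Introduction}

\textbf{Setting.} The subject of this paper is the acoustic equation
\begin{equation}\label{pde}
 -\Div(\A\nabla u)+s^2p\,u=0,\qquad \Re s>0,
\end{equation}
on a bounded or unbounded Lipschitz domain $\Omega\subset\R^3$ which is divided into
finitely many Lipschitz subdomains. The coefficients are only measurable, bounded and
uniformly positive. Transmission conditions couple the subdomains, and $\partial\Omega$
carries Dirichlet and Neumann conditions. In \cite{FHS} this problem is turned into a
non-local equation for the Cauchy data on the \emph{skeleton}, the union of the subdomain
boundaries, without the use of a Green's function.

\medskip
\textbf{Goal.} The main theorem of \cite[\S5]{FHS} states that the skeleton equation is
coercive, continuous and uniquely solvable, with $s$-explicit constants. We aim
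\begin{enumerate}[label=\alph*)]
\item to prove this theorem (Theorem~\ref{main} below) for the operators defined in
\cite{FHS}, from the trace theorem and elementary Hilbert space theory, and
\item to obtain a better stability bound from the same argument (Corollary~\ref{better}).
\end{enumerate}

\textbf{Main contributions.} Any proof has to construct the layer potentials and to
estimate the Calder\'on operator. The following approaches to these tasks are known.
\begin{enumerate}[label=\arabic*)]
\item In \cite{FHS}, the double layer potential is obtained from an inf-sup condition for
an ultra-weak problem. Its jump relations come from a second inf-sup condition, for a mixed
problem, and from the equivalence of the two problems. The estimates use a
frequency-dependent trace lifting and separate bounds for two potentials and four boundary
integral operators. The extension to imaginary wave numbers in \cite{GHS} also passes
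through a mixed problem.
\item Barton \cite{Barton} constructs potentials for rough coefficients from the
Lax--Milgram lemma and a lifting of the Dirichlet density. Laliena and Sayas \cite{LS}
treat potentials as solutions of transmission problems and derive $s$-explicit bounds from
energy estimates.
\item Banjai, Lubich and Sayas \cite[Lem.~3.1]{BLS} prove coercivity of the Calder\'on
operator for constant coefficients by writing its quadratic form as an energy. Single-trace
equations with piecewise constant coefficients are treated on this basis in \cite{EFHS},
and by means of a first-order system in the time domain in \cite{RSM}.
\item For Maxwell's equations with constant coefficients, Kov\'acs and Lubich \cite{KL} and
Nick, Kov\'acs and Lubich \cite{NKL} bound both traces by a graph norm. In \cite{NKL},
continuity as well as coercivity is derived from a transmission problem. This is the
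closest precursor of our Section~\ref{sec:cald}.
\end{enumerate}

\textbf{Our approach} works with the field $U=(s^{1/2}u,\,s^{-1/2}\A\nabla u)$ throughout.
Its unscaled traces are the scaled Cauchy data of \cite{FHS}, and \eqref{pde} becomes a
first-order system in which Dirichlet and Neumann data play the same role. A field with
prescribed jumps then exists by the duality argument of Friedrichs \cite{Fr}, and one
substitution identifies it with the potentials of \cite{FHS}. Its interior and exterior
traces have energy fluxes of opposite sign, which gives
\[
 \Re\langle \sC(s)\psi,\overline\psi\rangle_\X\ \ge\
 \kappa\bigl(\|\psi\|_\X^2+4\|\sC(s)\psi\|_\X^2\bigr),
 \qquad \kappa\sim\frac{\Re s}{|s|^2},
\]
for the Calder\'on operator $\sC(s)$. The first term on the right is coercivity and the
second implies continuity.

The energy identity and the duality argument are taken from the works just named. Our
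contribution is to arrange them so that two short lemmas replace the theory in 1). There
is no mixed problem, no lifting estimate, no frequency-dependent Sobolev norm, and no bound
for an individual potential or boundary integral operator.

\medskip
\textbf{Outline.} Section~\ref{sec:set} fixes notation and states the trace theorem.
Section~\ref{sec:pot} constructs the potentials, and Section~\ref{sec:cald} proves the
above inequality. The skeleton equation and the main theorem follow in
Section~\ref{sec:single}. Appendix~\ref{app} compares two ways of reading the Neumann
boundary condition (see Remark~\ref{reading}).

\section{Setting}\label{sec:set}

\subsection{Function spaces}

Let $\Omega\subset\R^3$ be a Lipschitz domain, possibly unbounded, with boundary
$\Gamma=\Gamma_\rD\cup\Gamma_\rN$. Let $\Omega_1,\dots,\Omega_{n_\Omega}\subset\Omega$ be
disjoint Lipschitz domains whose closures cover $\overline\Omega$. We put
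$\Gamma_j:=\partial\Omega_j$, $\Omega_j^-:=\Omega_j$ and
$\Omega_j^+:=\R^3\setminus\overline{\Omega_j}$. The unit normal $\mathbf n_j$ on $\Gamma_j$
points into $\Omega_j^+$.

Functions are complex valued, and all brackets are \emph{bilinear}:
$\langle U,\Phi\rangle_\omega:=\int_\omega U\cdot\Phi$, and
$\langle\cdot,\cdot\rangle_{\Gamma_j}$ is the duality between $H^{1/2}(\Gamma_j)$ and
$H^{-1/2}(\Gamma_j)$. For a field $U=(v,\bw)$ with a scalar and a vector component, let
\[
 \sP U:=(\Div\bw,\nabla v),\qquad
 \cH(\omega):=\{U\in L^2(\omega)^4:\ \sP U\in L^2(\omega)^4\}.
\]
Thus $\cH(\omega)=H^1(\omega)\times\mathbf H(\omega,\Div)$, with the usual norm
$\|U\|_{\cH(\omega)}^2=\|U\|_{L^2(\omega)}^2+\|\sP U\|_{L^2(\omega)}^2$.

Cauchy data $\psi=(\psi_\rD,\psi_\rN)$ belong to the Hilbert space
$\Xj:=H^{1/2}(\Gamma_j)\times H^{-1/2}(\Gamma_j)$, which carries the pairing
\[
 \langle\phi,\psi\rangle_{\Xj}:=\langle\phi_\rD,\psi_\rN\rangle_{\Gamma_j}
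 +\langle\psi_\rD,\phi_\rN\rangle_{\Gamma_j}.
\]
The \emph{multi-trace space} is the Hilbert product $\X:=\prod_j\Xj$, and
$\langle\cdot,\cdot\rangle_\X$ is the sum of the pairings. These pairings are symmetric and
non-degenerate, and $|\langle\phi,\psi\rangle_\X|\le\|\phi\|_\X\|\psi\|_\X$. The form
$(\phi,\psi)\mapsto\langle\phi,\overline\psi\rangle_\X$ is Hermitian.

\subsection{Differential operators}

As in \cite{FHS}, the coefficients on each $\Omega_j$ are extended to $\R^3$, and the
extension may depend on $j$. We denote the extended coefficients by $\A_j$ and $p_j$.

\begin{assumption}\label{ass}
There are constants $0<\lambda\le\Lambda$ and $s_0>0$ with the following properties.
\begin{enumerate}
\item Each $\A_j:\R^3\to\R^{3\times3}_{\mathrm{sym}}$ is measurable, with eigenvalues in
$[\lambda,\Lambda]$ almost everywhere.
\item Each $p_j:\R^3\to\R$ is measurable, with values in $[\lambda,\Lambda]$ almost
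everywhere.
\item $\Re s>0$ and $|s|\ge s_0$.
\end{enumerate}
\end{assumption}

This assumption is in force from now on. We set
\begin{gather*}
 \mathsf L_j(s)z:=-\Div(\A_j\nabla z)+s^2p_jz,\\
 H^1(\R^3,\A_j):=\{z\in H^1(\R^3):\ \Div(\A_j\nabla z)\in L^2(\R^3)\},\\
 \M_j:=\operatorname{diag}(p_j,\A_j^{-1}),\qquad m:=\max\{\Lambda,1/\lambda\}\ge1.
\end{gather*}
The real symmetric $4\times4$ matrix $\M_j$ has its eigenvalues in $[1/m,m]$. To a scalar
function $u$ that is $H^1$ on both sides of $\Gamma_j$ we attach the field
\[
 \mathsf F_ju:=(s^{1/2}u,\ s^{-1/2}\A_j\nabla u),
\]
where the gradient is taken on each side separately.

\subsection{Traces and Green's formula}

For $\sigma\in\{+,-\}$, let
$\gamma_j^\sigma(v,\bw):=(v|_{\Gamma_j},\,\mathbf n_j\cdot\bw|_{\Gamma_j})$ be the trace
from $\Omega_j^\sigma$. The same normal is used on both sides. We need the standard trace
theorem for $H^1$ and $\mathbf H(\Div)$; see \cite[Thms.~3.37, 3.38]{McL},
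\cite[Ch.~I, Thm.~2.5, Cor.~2.8]{GR} and, for non-compact boundaries, \cite{Mi}.

\begin{proposition}\label{trace}
There is a constant $\Ctr\ge1$, depending only on the subdomains, such that the following
holds for all $j$ and $\sigma$.
\begin{enumerate}
\item The map $\gamma_j^\sigma:\cH(\Omega_j^\sigma)\to\Xj$ has norm at most $\Ctr$.
\item For $U,\Phi\in\cH(\Omega_j^\sigma)$,
\begin{equation}\label{green}
 \langle\sP U,\Phi\rangle_{\Omega_j^\sigma}+\langle U,\sP\Phi\rangle_{\Omega_j^\sigma}
 =-\sigma\,\langle\gamma_j^\sigma U,\gamma_j^\sigma\Phi\rangle_{\Xj}.
\end{equation}
\item On $\cH(\R^3)$ the traces $\gamma_j^+$ and $\gamma_j^-$ agree. Their common value
$\gamma_j$ maps $\cH(\R^3)$ onto $\Xj$.
\end{enumerate}
\end{proposition}

The frequency-scaled traces of \cite{FHS} are
$\gamma_{\rD;j}(s)z:=s^{1/2}z|_{\Gamma_j}$ and
$\gamma_{\rN;j}(s)z:=s^{-1/2}\,\mathbf n_j\cdot\A_j\nabla z|_{\Gamma_j}$. They are the two
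components of the trace of $\mathsf F_jz$.

\section{Potentials and jump relations}\label{sec:pot}

We use the definitions of \cite[\S3.2]{FHS}, with the conjugated test function renamed $z$.
Let $\ell_j(u,z):=\langle\A_j\nabla u,\nabla z\rangle_{\R^3}
+s^2\langle p_ju,z\rangle_{\R^3}$.

\begin{definition}
For $(\psi_\rD,\psi_\rN)\in\Xj$, the \emph{single layer potential}
$\mathsf S_j(s)\psi_\rN\in H^1(\R^3)$ and the \emph{double layer potential}
$\mathsf D_j(s)\psi_\rD\in L^2(\R^3)$ are the solutions of
\begin{align}
 \ell_j(\mathsf S_j(s)\psi_\rN,z)&=\langle\psi_\rN,\gamma_{\rD;j}(s)z\rangle_{\Gamma_j}
 &&\forall z\in H^1(\R^3),\label{slp}\\
 \langle\mathsf D_j(s)\psi_\rD,\mathsf L_j(s)z\rangle_{\R^3}
 &=\langle\psi_\rD,\gamma_{\rN;j}(s)z\rangle_{\Gamma_j}
 &&\forall z\in H^1(\R^3,\A_j).\label{dlp}
\end{align}
\end{definition}

Since $\Re\bigl(\overline s\,\ell_j(z,\overline z)\bigr)\ge
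\lambda\Re s\,(\|\nabla z\|_{L^2}^2+|s|^2\|z\|_{L^2}^2)$, the Lax--Milgram lemma shows that
\eqref{slp} has a unique solution. It also shows that $\mathsf L_j(s)$ maps
$H^1(\R^3,\A_j)$ onto $L^2(\R^3)$, so that \eqref{dlp} has at most one solution. Existence
is part of the next lemma.

\begin{lemma}\label{pot}
Let $\psi=(\psi_\rD,\psi_\rN)\in\Xj$. Then \eqref{dlp} is solvable. The field
\begin{equation}\label{field}
 U:=\mathsf F_j\bigl(\mathsf S_j(s)\psi_\rN-\mathsf D_j(s)\psi_\rD\bigr)
\end{equation}
belongs to $\cH(\Omega_j^\pm)$ and satisfies
\begin{equation}\label{jump}
 \boxed{\ \sP U=s\M_jU\ \text{ in }\Omega_j^\pm,\qquad
 \gamma_j^-U-\gamma_j^+U=\psi.\ }
\end{equation}
\end{lemma}

\begin{proof}
We construct a solution $U$ of \eqref{jump} and then show that it has the form
\eqref{field}.

\textbf{Construction.} Put $\mathsf T:=s\M_j+\sP$ and let $\Phi\in\cH(\R^3)$. Adding
\eqref{green} for the two sides gives $\Re\langle\sP\Phi,\overline\Phi\rangle_{\R^3}=0$.
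Hence $\Re\langle\mathsf T\Phi,\overline\Phi\rangle_{\R^3}\ge
m^{-1}\Re s\,\|\Phi\|_{L^2}^2$. Therefore $\|\Phi\|_{L^2}$, and then also
$\|\sP\Phi\|_{L^2}=\|\mathsf T\Phi-s\M_j\Phi\|_{L^2}$, is at most a constant times
$\|\mathsf T\Phi\|_{L^2}$. So
$\mathsf T\Phi\mapsto\langle\psi,\gamma_j\Phi\rangle_{\Xj}$ is a well-defined bounded
linear functional on a subspace of $L^2(\R^3)^4$. By the Riesz representation theorem there
is $U=(v,\bw)\in L^2(\R^3)^4$ with
\begin{equation}\label{weak}
 \langle U,\mathsf T\Phi\rangle_{\R^3}=\langle\psi,\gamma_j\Phi\rangle_{\Xj}
 \qquad\forall\Phi\in\cH(\R^3).
\end{equation}

\textbf{Jump relations.} Taking $\Phi\in C_0^\infty(\Omega_j^\pm)^4$ shows that
$\sP U=s\M_jU$ in $\Omega_j^\pm$, so $U\in\cH(\Omega_j^\pm)$. By \eqref{green}, the left
side of \eqref{weak} therefore equals
$\langle\gamma_j^-U-\gamma_j^+U,\gamma_j\Phi\rangle_{\Xj}$. Since $\gamma_j$ is onto,
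\eqref{jump} follows.

\textbf{Identification.} Put $u:=s^{-1/2}v$. The equation $\nabla v=s\A_j^{-1}\bw$ in
$\Omega_j^\pm$ says that $U=\mathsf F_ju$. For $z\in H^1(\R^3,\A_j)$ choose
$\Phi:=(s^{1/2}z,\,-s^{-1/2}\A_j\nabla z)\in\cH(\R^3)$. Then
$\mathsf T\Phi=(s^{-1/2}\mathsf L_j(s)z,\,0)$, and \eqref{weak} reads
\[
 \langle u,\mathsf L_j(s)z\rangle_{\R^3}
 =\langle\psi_\rN,\gamma_{\rD;j}(s)z\rangle_{\Gamma_j}
 -\langle\psi_\rD,\gamma_{\rN;j}(s)z\rangle_{\Gamma_j}.
\]
By \eqref{slp} and an integration by parts, the first term on the right equals
$\langle\mathsf S_j(s)\psi_\rN,\mathsf L_j(s)z\rangle_{\R^3}$. Thus
$\mathsf S_j(s)\psi_\rN-u$ solves \eqref{dlp}, which proves \eqref{field}.
\end{proof}

\section{Calder\'on operators}\label{sec:cald}

\begin{definition}
For $\psi\in\Xj$ and $U$ as in \eqref{field}, let
\[
 \sC_j(s)\psi:=\tfrac12\bigl(\gamma_j^-U+\gamma_j^+U\bigr).
\]
The \emph{Calder\'on operator} on $\X$ is $\sC(s):=\operatorname{diag}(\sC_j(s))$. Its
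sesquilinear form is $c(s)(\psi,\phi):=\langle\sC(s)\psi,\overline\phi\rangle_\X$.
\end{definition}

This is the operator
$\sC_j=\bigl[\begin{smallmatrix}-\mathsf K_j&\mathsf V_j\\
\mathsf W_j&\mathsf K_j'\end{smallmatrix}\bigr]$ of \cite[\S4]{FHS}, because the two
columns of that matrix are defined as the mean scaled Cauchy data of $-\mathsf D_j(s)$ and
$\mathsf S_j(s)$. All our estimates are expressed through the number
\begin{equation}\label{kappa}
 \kappa:=\frac{\Re s}{2\,\Ctr^2\,m\,(1+|s|^2)}\ \le\ \frac14 .
\end{equation}

\begin{lemma}\label{key}
Every $\psi\in\X$ satisfies
\begin{equation}\label{energy}
 \boxed{\ \Re c(s)(\psi,\psi)\ \ge\
 \kappa\bigl(\|\psi\|_\X^2+4\|\sC(s)\psi\|_\X^2\bigr).\ }
\end{equation}
\end{lemma}

\begin{proof}
Both sides are sums over $j$, so let $\psi\in\Xj$. Take $U$ from Lemma~\ref{pot}, and put
$a_\sigma:=\gamma_j^\sigma U$ and
$E_\sigma:=\langle\M_jU,\overline U\rangle_{\Omega_j^\sigma}$. Since $\sP U=s\M_jU$,
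Green's formula with $\Phi=\overline U$ and the trace bound give
\begin{gather*}
 -\sigma\langle a_\sigma,\overline{a_\sigma}\rangle_{\Xj}=2\,(\Re s)\,E_\sigma,\\
 \|a_\sigma\|_{\Xj}^2\le\Ctr^2\bigl(\|U\|_{L^2(\Omega_j^\sigma)}^2
 +|s|^2\|\M_jU\|_{L^2(\Omega_j^\sigma)}^2\bigr)\le\Ctr^2\,m\,(1+|s|^2)\,E_\sigma .
\end{gather*}
Hence $-\sigma\langle a_\sigma,\overline{a_\sigma}\rangle_{\Xj}\ge
4\kappa\|a_\sigma\|_{\Xj}^2$. Now $\psi=a_--a_+$ and $2\sC_j(s)\psi=a_-+a_+$, so
\[
 \Re\langle\sC_j(s)\psi,\overline\psi\rangle_{\Xj}
 =\tfrac12\langle a_-,\overline{a_-}\rangle_{\Xj}
 -\tfrac12\langle a_+,\overline{a_+}\rangle_{\Xj}
 \ge2\kappa\bigl(\|a_-\|_{\Xj}^2+\|a_+\|_{\Xj}^2\bigr).
\]
By the parallelogram law, the last expression equals
$\kappa(\|\psi\|_{\Xj}^2+4\|\sC_j(s)\psi\|_{\Xj}^2)$.
\end{proof}

The left side of \eqref{energy} is at most $\|\sC(s)\psi\|_\X\|\psi\|_\X$. Keeping one term
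on the right at a time, we obtain
\begin{equation}\label{both}
 \Re c(s)(\psi,\psi)\ge\kappa\|\psi\|_\X^2,\qquad
 \|\sC(s)\psi\|_\X\le\frac1{4\kappa}\|\psi\|_\X\qquad\forall\psi\in\X .
\end{equation}

\section{Single-trace formulation}\label{sec:single}

For a field $U$ on $\Omega$ that lies in $\cH(\Omega_j)$ for every $j$, write
$\gamma U:=(\gamma_j^-U)_j\in\X$. For two such fields, summation of \eqref{green} gives
\begin{equation}\label{greensum}
 \langle\gamma U,\gamma\Phi\rangle_\X
 =\sum_j\bigl(\langle\sP U,\Phi\rangle_{\Omega_j}
 +\langle U,\sP\Phi\rangle_{\Omega_j}\bigr).
\end{equation}
The \emph{single-trace space} (cf.\ \cite{CHJ}) is
$\Xs:=\{\gamma U:U\in\cH(\Omega)\}$. Its subspace $\Xs_0$ consists of those
$\psi=\gamma(v,\bw)$ for which the trace of $v$ vanishes on $\Gamma_\rD$ and the normal
trace of $\bw$ vanishes on $\Gamma_\rN$. The second condition has its usual weak meaning:
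\begin{equation}\label{neumann}
 \langle\Div\bw,z\rangle_\Omega+\langle\bw,\nabla z\rangle_\Omega=0
 \quad\text{for all $z\in H^1(\Omega)$ with $z=0$ on $\Gamma\setminus\Gamma_\rN$.}
\end{equation}
By \eqref{greensum}, the left side of \eqref{neumann} equals
$\langle\psi,\gamma(z,0)\rangle_\X$.

Given $\beta=((\beta_{\rD;j},\beta_{\rN;j}))_j\in\X$, put
$\beta(s):=((s^{-1/2}\beta_{\rD;j},\,s^{1/2}\beta_{\rN;j}))_j$. The \emph{skeleton
equation} of \cite{FHS} asks for $\us\in\Xs_0$ such that
\begin{equation}\label{skeleton}
 \boxed{\ \bigl\langle\bigl(\sC(s)-\tfrac12\operatorname{Id}\bigr)
 \bigl(\us+\beta(s)\bigr),\overline\phi\bigr\rangle_\X=0
 \qquad\forall\phi\in\Xs_0.\ }
\end{equation}

\begin{lemma}\label{space}
The space $\Xs_0$ is closed in $\X$, and
$\langle\alpha,\overline\alpha\rangle_\X=0$ for all $\alpha\in\Xs_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{trace}, every $\psi\in\X$ equals $\gamma U$ for some field $U$ that is
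piecewise in $\cH$. By \eqref{greensum}, this field belongs to $\cH(\Omega)$ if and only if
$\langle\psi,\gamma\Phi\rangle_\X=0$ for all $\Phi\in C_0^\infty(\Omega)^4$. These
equations therefore describe $\Xs$. They are preserved under limits in $\X$, and so are
both boundary conditions. Hence $\Xs_0$ is closed.

If $\alpha=\gamma(v,\bw)\in\Xs_0$, then $z=\overline v$ is admissible in \eqref{neumann}.
Thus $\langle\alpha,\overline\alpha\rangle_\X
=2\Re\langle\alpha,\gamma(\overline v,0)\rangle_\X=0$.
\end{proof}

\begin{theorem}[Florian, Hiptmair and Sauter]\label{main}
Under Assumption~\ref{ass}, all $\alpha\in\Xs_0$ and $\psi,\phi\in\X$ satisfy
$\langle\alpha,\overline\alpha\rangle_\X=0$ and
\begin{align}
 \Re c(s)(\alpha,\alpha)&\ge\frac1{C_0}\,\frac{\lambda}{1+\Lambda^2}\,
 \frac{\Re s}{|s|^2}\,\|\alpha\|_\X^2,\label{coer}\\
 \bigl|c(s)(\psi,\phi)-\tfrac12\langle\psi,\overline\phi\rangle_\X\bigr|
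 &\le\Bigl(\frac12+C\,\frac{1+\Lambda}{\lambda}\,\frac{|s|^2}{\Re s}\Bigr)
 \|\psi\|_\X\|\phi\|_\X.\label{cont}
\end{align}
For every $\beta\in\X$, equation \eqref{skeleton} has exactly one solution, and
\begin{equation}\label{stab}
 \|\us\|_\X\le C\,\frac{|s|^{9/2}}{(\Re s)^2}\,\|\beta\|_\X .
\end{equation}
Here $C_0:=2\Ctr^2(1+s_0^{-2})$, and $C$ depends only on $\lambda$, $\Lambda$, $s_0$ and
$\Ctr$.
\end{theorem}

\begin{proof}
By Lemma~\ref{space} and \eqref{both}, the form
$c(s)(\cdot,\cdot)-\frac12\langle\cdot,\overline{\,\cdot\,}\rangle_\X$ is coercive with
constant $\kappa$ on the Hilbert space $\Xs_0$. On $\X$ it is continuous with constant
$\frac12+\frac1{4\kappa}\le\frac1\kappa$. The Lax--Milgram lemma gives a unique solution of
\eqref{skeleton}, and $\|\us\|_\X\le\kappa^{-2}\|\beta(s)\|_\X$. To arrive at
\eqref{coer}--\eqref{stab}, insert the elementary bounds
\begin{equation}\label{elem}
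 \frac1\kappa\le C_0\,m\,\frac{|s|^2}{\Re s},\qquad
 \|\beta(s)\|_\X\le\max\{1,s_0^{-1}\}\,|s|^{1/2}\|\beta\|_\X,
\end{equation}
together with $m\le(1+\Lambda^2)/\lambda$ and
$m\le\max\{1,\lambda\}\,(1+\Lambda)/\lambda$.
\end{proof}

Using both terms of \eqref{energy} at once saves a factor $\kappa^{-1}$.

\begin{corollary}\label{better}
With $C$ depending only on $\lambda$, $\Lambda$, $s_0$ and $\Ctr$, the solution of
\eqref{skeleton} satisfies
\[
 \|\us\|_\X\le\frac3\kappa\,\|\beta(s)\|_\X\le C\,\frac{|s|^{5/2}}{\Re s}\,\|\beta\|_\X .
\]
\end{corollary}

\begin{proof}
Write $\alpha:=\us$, $g:=\beta(s)$, $\psi:=\alpha+g$ and
$N:=\|\psi\|_\X+2\|\sC(s)\psi\|_\X$. Testing \eqref{skeleton} with $\alpha$ and using
Lemma~\ref{space} gives
$c(s)(\psi,\alpha)=\frac12\langle g,\overline\alpha\rangle_\X$. By \eqref{energy},
\[
 \tfrac12\kappa N^2\le\Re c(s)(\psi,\psi)
 =\Re\bigl\langle\sC(s)\psi+\tfrac12\alpha,\overline g\bigr\rangle_\X
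 \le\tfrac12\bigl(N+\|g\|_\X\bigr)\|g\|_\X .
\]
So either $N\le\|g\|_\X$ or $N\le2\|g\|_\X/\kappa$. In both cases
$\|\alpha\|_\X\le N+\|g\|_\X\le3\|g\|_\X/\kappa$. The second inequality follows from
\eqref{elem}.
\end{proof}

\begin{remark}
In \eqref{cont} we may take $C=C_0\max\{1,\lambda\}/4$. Some dependence on the coefficients
is unavoidable there. For $\A_j=t\,\mathbb I$ and $p_j=t$, the potential $\mathsf D_j(s)$
does not depend on $t$. If $\psi\ne0$ has zero Neumann components, then $c(s)(\psi,\psi)$
is a non-zero multiple of $t$, whereas $(1+\Lambda)/\lambda=1+1/t$ stays bounded as
$t\to\infty$.
\end{remark}

\begin{remark}\label{reading}
In \cite{FHS} the Neumann condition is written as
$\psi_{\rN;j}|_{\Gamma_j\cap\Gamma_\rN}=0$ for all $j$, and the identity
$\langle\alpha,\overline\alpha\rangle_\X=0$ is quoted from the literature. We have read the
condition as \eqref{neumann} and proved the identity. One could instead test on each
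$\Gamma_j\cap\Gamma_\rN$ separately. This gives the same space whenever the interfaces meet
$\Gamma$ in a set of locally finite length, for instance in finitely many Lipschitz curves
(Appendix~\ref{app}). For rougher junctions we do not prove the identity for the separately
tested space. That space is still closed, so once the identity is granted, as it is in
\cite{FHS}, the proofs of Theorem~\ref{main} and Corollary~\ref{better} apply to it
unchanged.
\end{remark}

\section{Conclusion}

The well-posedness of the skeleton equation rests on Green's formula \eqref{green} for a
first-order operator. On the full space this formula produces the potentials. On the two
sides of $\Gamma_j$ it produces inequality \eqref{energy}, and on $\Omega$ it gives the two
properties of the single-trace space. Since only these two properties are used,
Theorem~\ref{main} and Corollary~\ref{better} hold with the same constants on every closed
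subspace of $\Xs_0$, and hence for conforming Galerkin discretizations.

\appendix
\section{The Neumann condition on each subdomain}\label{app}

For $\psi=\gamma(v,\bw)\in\Xs$, consider the condition
\begin{equation}\label{local}
 \langle\psi_{\rN;j},\varphi\rangle_{\Gamma_j}=0\quad
 \text{for all $j$ and all $\varphi\in H^{1/2}(\Gamma_j)$ with $\varphi=0$ on
 $\Gamma_j\setminus\Gamma_\rN$.}
\end{equation}
Let $J:=\Gamma\cap\bigcup_{j\ne k}(\Gamma_j\cap\Gamma_k)$ be the junction set.

\begin{lemma}
Condition \eqref{neumann} implies \eqref{local}. The converse holds if $J$ has locally
finite one-dimensional Hausdorff measure.
\end{lemma}

\begin{proof}
Given $\varphi$ as in \eqref{local}, choose $z\in H^1(\Omega_j)$ with trace $\varphi$ and
extend it by zero. Since $\varphi$ vanishes on $\Gamma_j\cap\Omega$, the extension belongs
to $H^1(\Omega)$. It is admissible in \eqref{neumann}, which yields \eqref{local}.

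Conversely, assume \eqref{local} and let $z$ be admissible in \eqref{neumann}. By
truncation and cut-off we may assume that $z$ is bounded and has compact support in
$\overline\Omega$. A compact set of finite length in $\R^3$ has zero $H^1$-capacity
\cite[\S4.7.2]{EG}. Hence there are Lipschitz functions $0\le\chi_n\le1$ that equal $1$
near $J\cap\operatorname{supp}z$ and tend to $0$ in $H^1(\R^3)$. Then $(1-\chi_n)z\to z$ in
$H^1(\Omega)$, so we may assume that $\operatorname{supp}z$ misses $J$.

By a partition of unity, we may further assume that $z$ is supported in an open ball $B$
which either lies in $\Omega$ or meets only one $\overline{\Omega_j}$. In the first case
\eqref{neumann} holds because $\bw\in\mathbf H(\Omega,\Div)$. In the second case the open
set $B\cap\Omega$ lies in $\overline{\Omega_j}$, hence in $\Omega_j$, and so
$B\cap\Gamma_j\subset\Gamma$. The trace $\varphi$ of $z$ on $\Gamma_j$ is then admissible
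in \eqref{local}, and
$\langle\psi,\gamma(z,0)\rangle_\X=\langle\psi_{\rN;j},\varphi\rangle_{\Gamma_j}=0$.
\end{proof}

\subsection*{List of notations}
\begin{tabular}{p{0.24\textwidth}p{0.68\textwidth}}
$\sP$, $\cH(\omega)$ \dotfill & first-order operator and its graph space, \S2.1\\
$\Xj$, $\X$ \dotfill & Cauchy data on $\Gamma_j$ and multi-trace space, \S2.1\\
$\M_j$, $m$, $\mathsf F_j$ \dotfill & material matrix, its spectral bound, and the field of
a scalar function, \S2.2\\
$\gamma_j^\pm$, $\gamma_j$, $\gamma$ \dotfill & one-sided, two-sided and skeleton traces,
\S2.3, \S\ref{sec:single}\\
$\mathsf S_j(s)$, $\mathsf D_j(s)$ \dotfill & layer potentials, \eqref{slp}, \eqref{dlp}\\
$\sC(s)$, $c(s)$, $\kappa$ \dotfill & Calder\'on operator, its form and its coercivity
constant, \S\ref{sec:cald}\\
$\Xs$, $\Xs_0$ \dotfill & single-trace spaces, \S\ref{sec:single}
\end{tabular}

\end{document}
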